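\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}

\title{A short proof that Cannon--Thurston fibers are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{Cannon--Thurston map, hyperbolic group, tree of spaces, metric graph bundle, ladder}

\begin{document}

\begin{abstract}
Bhattacharyya, Halder, Lazarovich and Mj showed that Cannon--Thurston maps are
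uniformly finite-to-one for normal hyperbolic subgroups of hyperbolic groups,
for trees of hyperbolic spaces and for metric graph bundles. We give a short
proof of their theorem that uses only thin triangles and the Morse lemma. It
requires no structure theory for the pairs of points that the map identifies.
\end{abstract}

\maketitle

\section{Introduction}

If a closed hyperbolic $3$-manifold fibers over the circle, the universal cover
of the fiber is a badly distorted plane in $\mathbb H^3$. Cannon and Thurston
\cite{CT} discovered that its circle at infinity nevertheless maps continuously
onto the sphere at infinity, and that the point preimages have bounded size.

For any inclusion $i:Y\to X$ of hyperbolic spaces, a continuous extension
$\pa i:\pa Y\to\pa X$ now goes by the name of \emph{Cannon--Thurston map}. The
following problem of Swarup appears in Bestvina's list
\cite[Question 1.20]{Bes}, where it is phrased for graphs of groups.

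\begin{question}\label{qsn}
Suppose that $Y$ is a vertex space in a hyperbolic tree of hyperbolic spaces
$X$ whose edge maps are uniform quasi-isometric (qi) embeddings. Does every
point of $\pa X$ have finite preimage in $\pa Y$?
\end{question}

Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} recently showed that the
answer is yes. Our purpose is to give a simpler proof of their main theorem
(see Theorems~\ref{thm-tree} and~\ref{thm-bundle} and
Corollary~\ref{cor-normal}).

\begin{theoremA}[\cite{BHLM}]\label{thm-main}
Let $Y\subset X$ be hyperbolic graphs of bounded valence, of one of three kinds.
\begin{enumerate}
\item They are the Cayley graphs of hyperbolic groups $H\lhd G$.
\item $Y$ is a vertex space of $X$, a tree of uniformly hyperbolic spaces whose
edge maps are uniform qi embeddings.
\item $Y$ is a fiber of $X$, a metric graph bundle whose fibers are uniformly
hyperbolic and have uniformly coarsely surjective barycenter maps.
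\end{enumerate}
Then there is $N$ such that $|\pa i^{-1}(\zeta)|\le N$ for every $\zeta\in\pa X$.
\end{theoremA}

The map $\pa i$ exists in these three cases by \cite{Mit-ext}, \cite{Mit-tree}
and \cite{MS} respectively. In (2) and (3) our bound depends on the same
parameters as the bound in \cite{BHLM}.

\bigskip
\noindent{\bf Sketch of the main idea:}
Consider a bundle first. Each $a\in Y$ lies on a Lipschitz section, which picks
a point $a_w$ in every fiber $X_w$. For $a,b\in Y$, the fiberwise geodesics
$[a_w,b_w]$ make up a \emph{ladder}. It is a Lipschitz retract of $X$, and so it
is uniformly quasiconvex.

Suppose that $k$ points of $\pa Y$ are all sent to $\zeta$, and approximate them
by $k$ points of $Y$. The ladder of any two of these passes through a fixed ball
and contains a point close to $\zeta$. Hence a single point $x$, chosen far out
in the direction of $\zeta$, is uniformly close to \emph{all} of these ladders.
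In the fiber through $x$ we then have $k$ distinct points, any two of which are
joined by a geodesic passing near $x$. Bounded valence now bounds $k$.

Over a tree, a ladder may stop before it reaches a given vertex space, and its
retraction is then constant on the whole branch beyond. We therefore use a
geodesic segment in place of $x$, long enough that none of the retractions can
collapse it, and we count at its lowest point.

\bigskip
\noindent{\bf A historical note:}
For free normal subgroups, finiteness was obtained by Kapovich and Lustig
\cite{KL}, by Dowdall, Kapovich and Taylor \cite{DKT} and by Ghosh \cite{Gho},
through the study of laminations. The general proof in \cite{BHLM} starts from
a structure theorem: a multiple value of $\pa i$ determines a ray in the base,
over which its preimages span contracting bi-infinite ladders. This is imported
from Kapovich and Sardar \cite[Propositions 8.56 and 8.63]{KS} for trees, and
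from Krishna and Sardar \cite[Lemma 6.17]{KrS} for bundles. That proof also
needs the part of $X$ over a ray to be uniformly hyperbolic and to admit a
Cannon--Thurston map to $X$. None of these results is used here.

The plan of passing to a distant fiber and counting there comes from
\cite{BHLM}, and Lemma~\ref{lem-count} is a finite version of their counting
statement. Ladders and their retractions are due to Mitra
\cite{Mit-ext,Mit-tree}; see \cite{MS,KS} for later versions. The construction
of sections from barycenters is due to Mosher \cite{Mos} and to Mj and Sardar
\cite{MS}. We prove the versions of these tools that we need, and claim no
novelty for them. Our contribution is to show that they suffice, by means of
Proposition~\ref{prop-segment} and the lowest point argument in
Theorem~\ref{thm-tree}.

\bigskip
\noindent{\bf Organization of the paper:}
Section~\ref{sec-prel} contains the hyperbolic geometry and the key
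Proposition~\ref{prop-segment}. Case (2) is proved in Section~\ref{sec-tree},
and cases (3) and (1) in Section~\ref{sec-bundle}.

\section{Preliminaries}\label{sec-prel}

\subsection{Hyperbolic graphs and barycenters}

Graphs are connected and have edges of length one. Maps between graphs are
defined on vertices, and $z\in Z$ means that $z$ is a vertex. In each graph we
fix a geodesic $[a,b]$ between every two vertices. An $L$-qi embedding is an
$(L,L)$-quasi-isometric embedding. A \emph{retraction} is a self-map $\rho$ with
$\rho\circ\rho=\rho$. The Gromov product is
$(a|b)_x=\frac12(d(x,a)+d(x,b)-d(a,b))$.

A graph is \emph{$\dl$-hyperbolic}, for $\dl\in\N$, if its geodesic triangles
are $\dl$-thin: the points of $[x,a]$ and $[x,b]$ at a common distance
$t\le(a|b)_x$ from $x$ are $\dl$-close. We use the following textbook
consequences \cite[Chapter III.H]{BH}. Each side of a geodesic quadrilateral
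lies within $2\dl$ of the union of the other three, and
\begin{gather}
(a|b)_x\le d(x,[a,b])\le (a|b)_x+\dl, \label{eq-dist}\\
(a|c)_x\ge\min\{(a|b)_x,(b|c)_x\}-\dl. \label{eq-four}
\end{gather}
The \emph{Morse lemma} says that a quasigeodesic and a geodesic with the same
endpoints are at Hausdorff distance bounded in terms of $\dl$ and the
quasigeodesic constants.

An \emph{$r$-barycenter} of a triangle, finite or ideal, is a point within $r$
of all three sides. In a locally finite $\dl$-hyperbolic graph, any three
distinct boundary points span an ideal triangle, and it has an $r$-barycenter
with $r$ depending only on $\dl$. For vertices $a,b,z$, let
\[
m(a,b,z)=\text{the vertex of $[a,b]$ at distance $\lfloor (b|z)_a\rfloor$ from $a$.}
\]
This is a $(\dl+1)$-barycenter of $(a,b,z)$, and $z\mapsto m(a,b,z)$ is a
$1$-Lipschitz retraction onto $[a,b]$. The next two lemmas are standard.

\begin{lemma}\label{lem-bary}
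Let $\phi:Z\to Z'$ be an $L$-qi embedding of $\dl$-hyperbolic graphs, and let
$r\ge0$. There is $R=R(\dl,L,r)$ with the following properties.
\begin{enumerate}
\item Every $r$-barycenter of $(a,b,z)$ is within $4r+1$ of $m(a,b,z)$.
\item If $a',b',z'$ are within $r$ of $\phi(a),\phi(b),\phi(z)$ respectively,
then $\phi(m(a,b,z))$ is within $R$ of $m(a',b',z')$.
\item If $p$ is an $r$-barycenter of three distinct points of $\pa Z$, and $p'$
is an $r$-barycenter of their images in $\pa Z'$, then $d(\phi(p),p')\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p$ is an $r$-barycenter, going through $p$ lengthens each side by at
most $2r$. Hence $|d(a,p)-(b|z)_a|\le2r$. A point of $[a,b]$ within $r$ of $p$
is therefore within $3r+1$ of $m(a,b,z)$.

(2) By the Morse lemma, $\phi$ sends each side of $(a,b,z)$ uniformly close to
the corresponding side of $(a',b',z')$. Apply (1).

(3) Take vertices $a,b,z$ sufficiently close to the three boundary points. By
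the quadrilateral property, $p$ and $p'$ are $(r+2\dl)$-barycenters of $(a,b,z)$
and of its image. Apply (1) and (2).
\end{proof}

A set $Q$ is \emph{$\kappa$-quasiconvex} if all geodesics with endpoints in $Q$
stay within $\kappa$ of $Q$.

\begin{lemma}\label{lem-proj}
Given $\dl$ and $\kappa$ there is $E\ge0$ as follows. Let $Q$ be a
$\kappa$-quasiconvex set of vertices in a $\dl$-hyperbolic graph, and let
$a',b'$ be points of $Q$ nearest to the vertices $a,b$. Then for all $z\in Q$:
\begin{enumerate}
\item $d(m(a,b,z),m(a,b,a'))\le d(a',b')+E$;
\item if $d(a',b')>E$, then $d(m(a,b,z),m(a',b',z))\le E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ep=\kappa+\dl$. The point of $[a',a]$ at distance $(a|z)_{a'}$ from $a'$
is within $\dl$ of $[a',z]$, hence within $\ep$ of $Q$. Since $a'$ is a nearest
point, this gives the first of the two symmetric inequalities
\begin{equation}\label{eq-near}
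(a|z)_{a'}\le\ep,\qquad (b|z)_{b'}\le\ep\qquad(z\in Q).
\end{equation}

(1) By \eqref{eq-near}, $d(a,z)-d(b,z)$ differs from $d(a,a')-d(b,b')$ by at
most $d(a',b')+2\ep$. So as $z$ ranges over $Q$, the number $(b|z)_a$ stays in
an interval of length $d(a',b')+2\ep$.

(2) Suppose $d(a',b')>2\ep+\dl$. Then
$(b|b')_{a'}=d(a',b')-(b|a')_{b'}>\ep+\dl$. Since $(a|b')_{a'}\le\ep$,
inequality \eqref{eq-four} forces $(a|b)_{a'}\le\ep+\dl$. By \eqref{eq-dist} and
\eqref{eq-near}, $a'$ is within $\ep+2\dl$ of both $[a,b]$ and $[a,z]$. Likewise
$b'$ is within $\ep+2\dl$ of both $[a,b]$ and $[b,z]$. Each side of $(a',b',z)$
thus lies within $\ep+4\dl$ of the corresponding side of $(a,b,z)$. So
$m(a',b',z)$ is an $(\ep+5\dl+1)$-barycenter of $(a,b,z)$, and
Lemma~\ref{lem-bary}(1) applies.
\end{proof}

Bounded valence enters through a pigeonhole argument.

\begin{lemma}\label{lem-count}
Let $x,z_1,\dots,z_k$ be vertices of a graph of valence at most $D$, with the
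$z_j$ distinct, and let $R\in\N$. If $[z_j,z_l]$ meets the closed ball $B(x,R)$
whenever $j\ne l$, then $k\le(D+1)^{R+1}$.
\end{lemma}

\begin{proof}
Let $p_j$ be the last vertex of $[x,z_j]$ in $B(x,R+1)$. Suppose $p_j=p_l$ with
$j\ne l$. As $z_j\ne z_l$, this vertex is at distance exactly $R+1$ from $x$,
and so $(z_j|z_l)_x\ge R+1$. But $(z_j|z_l)_x\le d(x,[z_j,z_l])\le R$. Hence the
$p_j$ are distinct, and $k\le|B(x,R+1)|\le(D+1)^{R+1}$.
\end{proof}

\subsection{Cannon--Thurston maps and retractions}

Let $X$ be a $\dl$-hyperbolic graph with metric $d$, and let $Y$ be a subgraph
that is hyperbolic in its own path metric. Assume that the inclusion has a
Cannon--Thurston map $\pa i$. Thus a sequence in $Y$ that converges to
$\xi\in\pa Y$ converges in $X$ to $\pa i(\xi)$. We begin with the familiar fact
that Lipschitz retracts are quasiconvex.

\begin{lemma}\label{lem-retract}
Given $K\ge1$ there is $C=C(\dl,K)\in\N$ as follows. If $\rho$ is a
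$K$-Lipschitz retraction of $X$ fixing $p$ and $q$, and $x\in X$ is within
$2\dl$ of $[p,q]$, then $d(x,\rho(x))\le C$.
\end{lemma}

\begin{proof}
Call a sequence in $\rho(X)$ a chain if consecutive terms are at most $K$ apart.
Applying $\rho$ to a geodesic shows that any $s,s'\in\rho(X)$ are joined by a
chain with $d(s,s')$ steps. So a shortest chain $p=p_0,\dots,p_n=q$ satisfies
\[
|j-l|\le d(p_j,p_l)\le K|j-l|.
\]
By the Morse lemma, $d(x,p_j)\le M$ for some $j$, where $M=M(\dl,K)$. Since
$\rho$ fixes $p_j$, we get $d(x,\rho(x))\le(K+1)M$.
\end{proof}

The next proposition is the only place where we use the assumption that
boundary points have the same image.

\begin{prop}\label{prop-segment}
Let $\xi_1,\dots,\xi_k\in\pa Y$ be distinct points with the same image under
$\pa i$, and let $y_j(n)\in Y$ converge to $\xi_j$ as $n\to\infty$. For every
$\ell\in\N$ there is a geodesic segment $\sigma$ of length $\ell$ in $X$ such
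that the following holds for all large $n$ and all $j\ne l$.

If a $K$-Lipschitz retraction of $X$ fixes the vertices of a $Y$-geodesic from
$y_j(n)$ to $y_l(n)$, then it moves each vertex of $\sigma$ by at most
$C(\dl,K)$.
\end{prop}

\begin{proof}
Fix $o\in Y$. The $\xi_j$ are distinct, so for $j\ne l$ the Gromov products of
$y_j(n)$ and $y_l(n)$ at $o$, measured in $Y$, are bounded. By \eqref{eq-dist}
there is $r\in\N$ such that, for all $n$, every $Y$-geodesic between two of
these points has a vertex $p$ with $d(o,p)\le r$. Put $t=r+2\dl+1$.

From here on we measure in $X$, where all $k$ sequences have the same limit.
There is therefore $n_0$ such that $q=y_1(n_0)$ satisfies
\[
(q\,|\,y_j(n))_o>t+\ell+2\dl\qquad\text{for all $j$ and all $n\ge n_0$.}
\]
In particular $d(o,q)>t+\ell$. Let $\sigma$ be the part of $[o,q]$ between
distances $t$ and $t+\ell$ from $o$.

Let $\rho$ be a retraction as in the statement, with $n\ge n_0$. It fixes
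$a=y_j(n)$ and a vertex $p$ with $d(o,p)\le r$. Let $x\in\sigma$, and consider
the quadrilateral $o,p,a,q$. We have
\[
d(x,[o,p])\ge t-r>2\dl,\qquad d(x,[a,q])\ge(a|q)_o-(t+\ell)>2\dl .
\]
So $x$ is within $2\dl$ of the remaining side $[p,a]$, and
Lemma~\ref{lem-retract} applies.
\end{proof}

\noindent{\bf Notation.}
In the next two sections $X$ comes with a projection $\Pi$ to a base graph. The
subgraph over a vertex $w$ is $X_w$, its path metric is $d_w$, and its
barycenter function is $m_w$. Geodesics between points of $X_w$ are taken in
$X_w$. Given $f:\N\to\N$, the spaces $X_w$ are \emph{$f$-proper} if
$d(p,q)\le r$ implies $d_w(p,q)\le f(r)$ for all $w$ and $p,q\in X_w$. We fix a
base vertex $v$ and put $Y=X_v$. Finally, $p\approx q$ means that $d(p,q)$ is
bounded in terms of the parameters $\dl,L,f$ alone.

\section{Trees of spaces}\label{sec-tree}

\subsection{Trees of hyperbolic graphs}

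\begin{defn}\label{def-tree}
A \emph{tree of hyperbolic spaces} with parameters $\dl,L,f$ consists of a tree
$T$, $\dl$-hyperbolic graphs $X_w$ and $X_e$ for its vertices and edges, and an
$L$-qi embedding $\phi_{e,w}:X_e\to X_w$ for each endpoint $w$ of each edge $e$.
The total space $X$ is the disjoint union of the vertex spaces, together with an
edge from $\phi_{e,u}(z)$ to $\phi_{e,w}(z)$ for every edge $e=[u,w]$ and every
$z\in X_e$. The vertex spaces are required to be $f$-proper.
\end{defn}

In \cite{BF,Mit-tree,BHLM} one glues in the whole cylinder $X_e\times[0,1]$,
rather than only its segments over vertices. The two total spaces are
quasi-isometric by a map that is the identity on vertex spaces, with constants
depending only on the parameters. So the choice of model does not affect the
theorem.

\subsection{Ladders}

Root $T$ at $v$. The \emph{branch at $w$} is the part of $X$ lying over $w$ and
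its descendants. We transport each $y\in Y$ to every vertex space, once and for
all, as follows. Put $y_v=y$. If $e$ joins $u$ to its child $w$, choose
$y_e\in X_e$ so that $\phi_{e,u}(y_e)$ is as close as possible to $y_u$ in
$X_u$, and put $y_w=\phi_{e,w}(y_e)$.

The following is a form of Mitra's retraction \cite{Mit-tree}. For the count it
is important that the endpoint $a_w$ does not depend on $b$.

\begin{prop}\label{prop-tree}
There is $K=K(\dl,L,f)$ such that for any distinct $a,b\in Y$ there is a
$K$-Lipschitz retraction $\rho$ of $X$ that fixes $[a,b]\subset Y$ and has the
following property. For each vertex $w$ of $T$, either $\rho$ is constant on the
branch at $w$, or else $a_w\ne b_w$ and $\rho(X_w)=[a_w,b_w]$.
\end{prop}

\begin{proof}
By the Morse lemma, the images of the maps $\phi_{e,w}$ are
$\kappa$-quasiconvex, with $\kappa=\kappa(\dl,L)$. Let $E$ be the constant of
Lemma~\ref{lem-proj}. For an edge $e$ from $u$ to its child $w$, write
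$a'=\phi_{e,u}(a_e)$ and $b'=\phi_{e,u}(b_e)$. These are points of
$\phi_{e,u}(X_e)$ nearest to $a_u$ and $b_u$. Call $e$ \emph{wide} if
$d_e(a_e,b_e)>L(E+L)$. If $e$ is wide, then $d_u(a',b')>E$ and
$d_w(a_w,b_w)>E$. If it is not, then $d_u(a',b')\le L^2(E+L)+L$.

Let $S$ be the set of vertices that can be reached from $v$ along wide edges.
For $w\in S$ we have $a_w\ne b_w$, and we define
\[
\rho(z)=m_w(a_w,b_w,z)\qquad(z\in X_w).
\]
If $e$ joins $u\in S$ to a child $w\notin S$, we give $\rho$ the constant value
$\rho(a')$ on the branch at $w$. This defines a retraction of $X$ onto the
ladder $\bigcup_{w\in S}[a_w,b_w]$, and the stated alternative holds.

It remains to bound the distance between the images of adjacent vertices. It is
at most $1$ inside a vertex space over $S$, and it is $0$ inside a collapsed
branch. Any other edge of $X$ joins $z'=\phi_{e,u}(z)$ to $z''=\phi_{e,w}(z)$,
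where $e$ joins some $u\in S$ to a child $w$, and $z\in X_e$. If $e$ is not
wide, Lemma~\ref{lem-proj}(1) gives $\rho(z')\approx\rho(a')=\rho(z'')$. If $e$
is wide, let $p=m(a_e,b_e,z)\in X_e$. Then Lemma~\ref{lem-proj}(2) and two
applications of Lemma~\ref{lem-bary}(2) give
\[
\rho(z')\approx m_u(a',b',z')\approx\phi_{e,u}(p)\approx\phi_{e,w}(p)
\approx m_w(a_w,b_w,z'')=\rho(z''). \qedhere
\]
\end{proof}

\subsection{Cannon--Thurston fibers for trees of spaces}

\begin{theorem}\label{thm-tree}
Let $X$ be a tree of hyperbolic spaces with parameters $\dl,L,f$. Suppose that
$X$ is $\dl$-hyperbolic and that its vertex spaces have valence at most $D$.
Then for any vertex space $Y$, every fiber of $\pa i:\pa Y\to\pa X$ has at most
$(D+1)^{f(C)+1}$ points, where $C$ depends only on $\dl,L,f$.
\end{theorem}

\begin{proof}
Let $K$ be as in Proposition~\ref{prop-tree} and let $C=C(\dl,K)$. Suppose that
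$\xi_1,\dots,\xi_k$ are distinct and have the same image. Choose sequences
$y_j(n)\to\xi_j$, and let $\sigma$ be the segment of length $2C+1$ given by
Proposition~\ref{prop-segment}. Fix $n$ large enough for that proposition, and
so that $A=\{y_1(n),\dots,y_k(n)\}$ has $k$ elements. Let $x$ be a vertex of
$\sigma$ for which $w=\Pi(x)$ is closest to the root. Since $\Pi(\sigma)$ is
connected, $\sigma$ lies in the branch at $w$.

Take distinct $a,b\in A$, and let $\rho$ be their retraction. The endpoints of
$\sigma$ are $2C+1$ apart and $\rho$ moves each by at most $C$. So $\rho$ is not
constant on the branch at $w$. Hence $a_w\ne b_w$, and $[a_w,b_w]$ contains the
point $\rho(x)$, which satisfies $d_w(x,\rho(x))\le f(C)$. Now apply
Lemma~\ref{lem-count} in $X_w$ to the $k$ points $a_w$, $a\in A$.
\end{proof}

This proves Theorem~\ref{thm-main}(2) and answers Question~\ref{qsn}.

\section{Metric graph bundles}\label{sec-bundle}

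\subsection{Sections and ladders}

\begin{defn}[\cite{MS}]\label{def-bundle}
A \emph{metric graph bundle} is a surjective simplicial map of graphs
$\Pi:X\to B$ whose fibers $X_w$ are connected and $f$-proper, and such that for
adjacent $u,w\in B$ every vertex of $X_u$ has a neighbor in $X_w$. We say that
it has parameters $\dl,L,f$ if moreover each fiber is locally finite and
$\dl$-hyperbolic, and each vertex of a fiber is an $L$-barycenter of an ideal
triangle in that fiber.
\end{defn}

Up to a change of $L$, the last condition is the uniform coarse surjectivity of
the barycenter maps.

For adjacent $u,w$, a \emph{crossing map} $\phi:X_u\to X_w$ is any map sending
each vertex to one of its neighbors. It is $f(3)$-Lipschitz, and its composite
with a crossing map in the opposite direction moves points by at most $f(2)$ in
the fiber. So crossing maps are quasi-isometries with constants depending only
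on $f$.

\begin{lemma}[\cite{Mos,MS}]\label{lem-section}
For each $y\in Y$ one can choose points $y_w\in X_w$, $w\in B$, such that
$y_v=y$ and $d(y_u,y_w)\le K_0$ for adjacent $u,w$. Here $K_0=K_0(\dl,L,f)$ is
an integer.
\end{lemma}

\begin{proof}
Composing crossing maps along a path from $v$ to $w$ gives a quasi-isometry
$Y\to X_w$ that moves points a bounded distance in $X$. By $f$-properness, any
two such composites are a bounded distance apart in $X_w$. So they all induce
the same bijection $\xi\mapsto\xi_w$ from $\pa Y$ to $\pa X_w$. In particular,
every crossing map $\phi:X_u\to X_w$ sends $\xi_u$ to $\xi_w$.

Choose a triple $(\xi,\xi',\xi'')$ of which $y$ is an $L$-barycenter. For
$w\ne v$ let $y_w$ be an $r$-barycenter of $(\xi_w,\xi'_w,\xi''_w)$, with $r$
depending only on $\dl$. Lemma~\ref{lem-bary}(3) gives
$y_u\approx\phi(y_u)\approx y_w$.
\end{proof}

We fix such a section for each $y\in Y$.

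\begin{prop}[\cite{Mit-ext,MS}]\label{prop-bundle}
There is $K=K(\dl,L,f)$ such that for all $a,b\in Y$ the formula
$\rho(z)=m_w(a_w,b_w,z)$, for $z\in X_w$, defines a $K$-Lipschitz retraction of
$X$ onto $\bigcup_w[a_w,b_w]$.
\end{prop}

\begin{proof}
On each fiber $\rho$ is a $1$-Lipschitz retraction. If an edge joins $z\in X_u$
to $z'\in X_w$ with $u\ne w$, choose a crossing map with $\phi(z)=z'$. In $X_w$
the points $\phi(a_u)$ and $\phi(b_u)$ are within $f(K_0+1)$ of $a_w$ and $b_w$.
So Lemma~\ref{lem-bary}(2) gives $\rho(z)\approx\phi(\rho(z))\approx\rho(z')$.
\end{proof}

\subsection{Cannon--Thurston fibers for bundles}

\begin{theorem}\label{thm-bundle}
Let $X$ be a metric graph bundle with parameters $\dl,L,f$. Suppose that $X$ is
$\dl$-hyperbolic and that the graphs $X_w$ have valence at most $D$. Then for
$Y=X_v$, every fiber of $\pa i:\pa Y\to\pa X$ has at most $(D+1)^{f(C)+1}$
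points, where $C$ depends only on $\dl,L,f$.
\end{theorem}

\begin{proof}
Let $K$ be as in Proposition~\ref{prop-bundle} and let $C=C(\dl,K)$. Suppose
that $\xi_1,\dots,\xi_k$ are distinct and have the same image, and choose
sequences $y_j(n)\to\xi_j$. Proposition~\ref{prop-segment} with $\ell=0$ gives a
single vertex $x$, lying in some $X_w$. Fix $n$ large enough for that
proposition, and so that the points $y_1(n),\dots,y_k(n)$ are pairwise more than
$f(2K_0\,d_B(v,w))$ apart in $Y$. Let $A$ be the set of these points.

Take distinct $a,b\in A$. Then $a_w\ne b_w$, for otherwise
$d(a,b)\le2K_0\,d_B(v,w)$, contrary to the choice of $n$. Their retraction
$\rho$ sends $x$ into $[a_w,b_w]$, and $d_w(x,\rho(x))\le f(C)$. Now apply
Lemma~\ref{lem-count} in $X_w$ to the $k$ points $a_w$, $a\in A$.
\end{proof}

This proves Theorem~\ref{thm-main}(3). Case (1) is a consequence.

\begin{cor}\label{cor-normal}
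If $H\lhd G$ are hyperbolic groups, the fibers of the Cannon--Thurston map
$\pa H\to\pa G$ have bounded cardinality.
\end{cor}

\begin{proof}
We may assume that $\pa H$ has at least three points. Choose a finite generating
set of $G$ whose intersection with $H$ generates $H$, and let $Y\subset X$ be
the resulting Cayley graphs. Project $X$ to the Cayley graph of $G/H$, with
loops and multiple edges removed. The fibers are the translates of $Y$. They are
$f$-proper for a single $f$, because balls in $X$ are finite and $G$ acts
transitively. If $s$ is a generator or the inverse of one, each $x\in gH$ is
adjacent to $xs\in gHs=gsH$. Finally, $Y$ contains an ideal triangle and $H$ is
transitive on the vertices of $Y$, so every vertex is an $L$-barycenter for a
single $L$. Thus Theorem~\ref{thm-bundle} applies.
\end{proof}

\begin{remark}
The existence of $\pa i$ served only to supply the sequences $y_j(n)$. The
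argument shows directly that, for each $\zeta\in\pa X$, at most
$(D+1)^{f(C)+1}$ points of $\pa Y$ are limits of sequences in $Y$ that converge
to $\zeta$ in $X$.
\end{remark}

\end{document}
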